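\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{mainQ}{Main Question}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\bs}{\mathsf{bs}}
\newcommand{\DSize}{\mathsf{DSize}}
\newcommand{\RSize}{\mathsf{RSize}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cn}[1]{\lVert #1\rVert_{\wedge}}
\newcommand{\bits}{\{0,1\}}

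\title{Derandomizing Decision Trees Through Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the deterministic complexity of a total Boolean function $f$ on $n$ bits in terms of its information complexity $\IC(f)$, a measure introduced by Agarwal, Ben-David and Blais (2026) that equals the logarithm of randomized tree size up to constant factors.

\paragraph{Information derandomizes tree size.} Every such $f$ has a deterministic decision tree of size $2^{O(\IC(f)^{2.943}\log^4 n)}$. The previous exponent was $4$, due to Chattopadhyay, Dahiya, Mande, Radhakrishnan and Sanyal (2023), and the same improvement holds for AND-OR trees. The new exponent matches Kothari's recent bound for depth, and lowering it would improve that bound.

\paragraph{A polynomial method for tree size.} Our main tool is an analogue for size of Midrij\=anis's inequality $\D(f)\le\bs(f)\deg(f)$. Information replaces block sensitivity, and the logarithm of the $\ell_1$ norm of $f$ over conjunctions replaces degree. The proof analyzes random restrictions at complex rates.

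\paragraph{Information bounds the randomized speedup.} A randomized algorithm for $f$ that makes $T$ queries and learns at most $I$ bits about its input can be replaced by a deterministic one making $O(T\cdot I^{1.943})$ queries. Kothari's bound is the case $I=T$. We also prove $\D(f)=O(\s(f)\,\IC(f)^2)$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Randomness can speed up a decision tree for a total Boolean function, but only polynomially. Nisan proved this in 1989~\cite{Nis91}, and the correct exponent is still unknown.

Agarwal, Ben-David and Blais~\cite{ABB26} recently proposed charging a query algorithm for what it learns. If $X\sim\mu$ is the input, $\tau$ is the deterministic tree selected by the algorithm's coins, and $L$ is the leaf reached, then the \emph{information cost} of the algorithm is $\mathrm I(X;L\mid\tau)$. The \emph{information complexity} $\IC(f)$ is the least cost at which $f$ can be computed with success probability $\frac23$ over $\mu$, for the worst $\mu$. They showed that this measure tracks the number of leaves of a tree, and their results give
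\[
\IC(f)=\Theta(\log\RSize(f)),
\]
where $\RSize(f)$ is the bounded-error randomized tree size. They also asked what information complexity can tell us about query complexity. We take up the form of this question that concerns the power of randomness.

\begin{mainQ}
How efficiently can a total function of small information complexity be computed deterministically?
\end{mainQ}

Write $\D$ and $\R$ for deterministic and bounded-error randomized depth, and $\DSize$ for deterministic size. The state of the art is as follows.

\begin{description}
\item[Certificates.] Nisan's bound $\D(f)=O(\R(f)^3)$ reads $O(\R(f))$ certificates of length $O(\R(f)^2)$ each. Certificates can really be that long, up to logarithmic factors~\cite{AIK26,BK26}.

\item[Polynomials.] Midrij\=anis~\cite{Mid04} proved $\D(f)\le\bs(f)\deg(f)$, where $\bs$ is block sensitivity. Kothari~\cite{Kot26} has just shown that $\deg(f)=O(\R(f)^{1.943})$, which gives $\D(f)=O(\R(f)^{2.943})$. The largest known gap between $\D$ and $\R$ is quadratic~\cite{ABB+17,AIK26}.

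\item[Tree size.] Chattopadhyay, Dahiya, Mande, Radhakrishnan and Sanyal~\cite{CDMRS23} proved
\[
\log\DSize(f)=O\big((\log\RSize(f))^4\log^3n\big).
\]
They cover the cube by few certificates and then apply a theorem of Ehrenfeucht and Haussler~\cite{EH89}.
\end{description}

The only known way below the exponent $3$ uses polynomials, and it does not carry over directly to size. The OR of $n$ bits has a tree with $n+1$ leaves, yet its degree and block sensitivity are both $n$, and its polynomial has $2^n-1$ monomials. One can make OR sparse by allowing negated variables in monomials. But then a function has many representations, whereas Midrij\=anis's argument relies on the top monomials being unique.

\subsection{Our Results}

All functions below are total, non-constant, and defined on $\bits^n$ with $n\ge2$.

\subsubsection*{Information Derandomizes Tree Size}

Our main theorem brings the exponent for size down to the best one known for depth.

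\begin{theorem}[Derandomization of Tree Size]\label{thm:main}
For every $f\colon\bits^n\to\bits$,
\[
\log\DSize(f)=O\big(\IC(f)^{2.943}\log^4n\big)=O\big((\log\RSize(f))^{2.943}\log^4n\big).
\]
\end{theorem}

A function depends on at most $3\,\RSize(f)$ variables, so this improves on~\cite{CDMRS23} in every range of parameters. Any smaller exponent here would give a smaller exponent for depth as well (Section~\ref{sec:limits}).

The theorem transfers to AND-OR trees, whose nodes may query the AND or the OR of any set of variables. There too the previous exponent was $4$~\cite{CDMRS23}.

\begin{corollary}[Derandomization of AND-OR Trees]\label{cor:andor}
For every $f\colon\bits^n\to\bits$,
\[
\D^{\wedge\vee}(f)=O\big(\R^{\wedge\vee}(f)^{2.943}\log^7n\big).
\]
\end{corollary}

\subsubsection*{A Polynomial Method for Tree Size}

The \emph{conjunction norm} $\cn{f}$ is the minimum of $\sum_\ell|c_\ell|$ over all ways to write $f=\sum_\ell c_\ell\,\ell$ as a real combination of conjunctions of literals. The empty conjunction is allowed. Clearly $\cn f\le\DSize(f)$. Our main technical result is a converse, in which information plays the part that block sensitivity plays for depth.

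\begin{theorem}[Size from Information and Norm]\label{thm:size}
For every $f\colon\bits^n\to\bits$,
\[
\log\DSize(f)=O\big(\IC(f)\cdot\log(2\cn f)\cdot\log^3n\big).
\]
\end{theorem}

Information also controls the second factor.

\begin{theorem}[Norm from Information]\label{thm:norm}
For every $f\colon\bits^n\to\bits$,
\[
\log(2\cn f)=O\big(\IC(f)^{1.943}\log n\big).
\]
\end{theorem}

Theorem~\ref{thm:main} is the product of these two bounds.

\subsubsection*{Information Bounds the Randomized Speedup}

Information cannot bound depth on its own, as OR shows. It does bound the factor by which randomness reduces depth.

\begin{theorem}[Speedup is Bounded by Information]\label{thm:speedup}
Suppose $f$ is computed with bounded error by a randomized tree of depth $T$ whose information cost is at most $I$ under every input distribution. Then
\[
\D(f)=O(T\cdot I^{1.943}).
\]
\end{theorem}

One can always take $I=T$, which recovers Kothari's bound. When $I$ is polylogarithmic in $T$, the theorem says that randomness saves only a polylogarithmic factor. The next result does not ask one algorithm to be both fast and low in information. Here $\s$ is sensitivity and $\C$ is certificate complexity.

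\begin{theorem}\label{thm:sens}
For every $f\colon\bits^n\to\bits$,
\[
\D(f)=O\big(\s(f)\cdot\IC(f)^2\big)\qquad\text{and}\qquad \D(f)=O\big(\C(f)\log(2\C(f))\cdot\IC(f)\big).
\]
\end{theorem}

So $\D(f)/\R(f)=O(\IC(f)^2)$. For zero-error algorithms and for monotone functions, the second bound shows that the speedup is at most $\IC(f)$ times a logarithmic factor. In the zero-error case this is tight up to logarithmic factors.

We do not improve the worst-case exponent for depth, and for both depth and size the truth remains somewhere between $2$ and $2.943$. The number $1.943$ comes from Kothari's theorem, which we use as a black box. Any better bound on degree in terms of $\R$ would improve Theorems~\ref{thm:main}, \ref{thm:norm} and~\ref{thm:speedup} accordingly.

\subsection{Proof Overviews}

One observation is used throughout. A tree with $2^J$ leaves may be very deep, but on a uniformly random input it makes at most $J$ queries in expectation. Its query probabilities on such an input give weights on the variables of total at most $J$, and any change to the input that changes $f$ must touch constant weight.

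For depth, these weights meet every maximal monomial of $f$, and a greedy algorithm finishes the job. Greedy hitting of monomials was used by Knop, Lovett, McGuire and Yuan~\cite{KLMY21}, and Kothari, Kovacs-Deak, Wang and Yang~\cite{KKWY26} exploit the freedom to take the weights from one well-chosen input. Overviews of the proofs of Theorems~\ref{thm:norm}, \ref{thm:speedup} and~\ref{thm:sens} open Sections~\ref{sec:norm} and~\ref{sec:depth}.

\paragraph{The polynomial method for size.}
For size, individual terms of a representation of $f$ need not meet the weights at all, since such terms can cancel against others. We show instead that an \emph{optimal} representation meets them on average.

Reset each variable to its value in the random input, at a rate proportional to its weight. If most terms avoided the weights, a short run of this process would barely change $f$ in norm. On the other hand, every non-constant monomial in the expansion of $f$ around the random input has substantial weight, so in the long run the process sends $f$ to a constant exponentially fast. The difficulty is that this decay comes with a huge leading constant.

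We remove that constant by letting time be complex. For a suitable norm, resetting to a \emph{random} value is a contraction on average even at complex rates. The Poisson formula then turns eventual decay into decay after a short time. Complex parameters have been used before to show that a noise operator shrinks functions with no low-degree terms; see Eskenazis and Ivanisvili~\cite{EI20}, who address a question of Mendel and Naor~\cite{MN14}. Here the center of the noise is random and the rates depend on it, so the rates have to be chosen with care.

\section{Preliminaries}

Logarithms are base $2$ unless written $\ln$. We use the Chernoff bound in the form $\Pr[Y\le\E[Y]/2]\le e^{-\E[Y]/8}$ for binomial $Y$.

\subsection{Depth, Size and Information}

Decision trees never query a variable twice on a path, and the size of a tree is its number of leaves. We identify each leaf with the conjunction of the literals on its path. A randomized tree $\cT$ is a distribution over trees. It \emph{computes} $f$ if it outputs $f(x)$ with probability at least $\frac23$ for every $x$. It has \emph{log-size} $J$ if each tree in its support has at most $2^J$ leaves. Then $\RSize(f)=2^J$ for the least such $J$, and $J\ge1$ for non-constant $f$. Fixing variables increases neither depth nor log-size.

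The information cost of $\cT$ under $\mu$ is the expectation of $\log(1/\mu(\ell))$, where $\ell$ is the leaf reached and $\mu(\ell)$ is the probability that an input from $\mu$ satisfies $\ell$. It is at most the log-size, which is at most the depth. In the other direction we have the compression argument of~\cite{ABB26}, which we repeat in order to keep track of depth.

\begin{lemma}[Compression, after \cite{ABB26}]\label{lem:compress}
Suppose that for every $\mu$ some randomized tree of depth at most $T$ has success probability at least $\frac23$ for $f$ over $\mu$ and information cost at most $I$ under $\mu$. Then a randomized tree of depth at most $5T$ and log-size $75I$ computes $f$. In particular,
\[
\IC(f)\le\log\RSize(f)\le75\,\IC(f).
\]
\end{lemma}

\begin{proof}
Fix $\mu$. In each tree, delete the leaves with $\mu(\ell)<2^{-15I}$ and bypass every node left with one child. If nothing remains, use a single leaf. At most $2^{15I}$ leaves survive, and inputs that reached a surviving leaf still do. By Markov's inequality the success probability drops by at most $\frac1{15}$. So for every $\mu$, some tree of depth at most $T$ and size at most $2^{15I}$ succeeds with probability at least $\frac35$. By the minimax theorem, a distribution over such trees succeeds with probability at least $\frac35$ on every input. The majority of five runs succeeds with probability above $\frac23$.
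\end{proof}

It therefore suffices to prove our bounds with log-size in place of information. Given $\cT$, let $p_i(x)$ be the probability that $\cT$ queries variable $i$ on input $x$.

\begin{fact}\label{fact:weights}
Let $\cT$ compute $f$ with log-size $J$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $f(x)\ne f(y)$, then $\sum_{i:\,x_i\ne y_i}p_i(x)\ge\frac13$.
\item Every tree in the support of $\cT$ makes at most $J$ queries in expectation on a uniformly random input. Hence $\sum_ip_i(x)\le J$ for some $x$.
\end{enumerate}
\end{fact}

\begin{proof}
With probability at least $\frac13$ the sampled tree is correct on both $x$ and $y$, and then it queries a variable on which they differ. For (ii), a leaf at depth $q$ has probability $2^{-q}$, so the expected depth is the entropy of the leaf.
\end{proof}

\subsection{Degree and Faces}

The degree $\deg(f)$ is that of the real multilinear polynomial for $f$. The \emph{sensitivity graph} of $f$ joins inputs at Hamming distance $1$ on which $f$ differs. Its maximum degree is $\s(f)$, and $\lambda(f)$ is the spectral norm of its adjacency matrix. We use two known theorems, which hold for all total Boolean functions.

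\begin{fact}[{\cite[Theorem 2]{Kot26}}]\label{fact:kothari}
$\deg(f)=O(\R(f)^{1.943})$.
\end{fact}

\begin{fact}[\cite{Hua19}, in the form given in \cite{ABKRT21}]\label{fact:huang}
$\deg(f)\le\lambda(f)^2$.
\end{fact}

A \emph{face} $\rho$ consists of a set $S\subseteq[n]$ of free variables and an assignment to the others. We write $f|_\rho$ and $\tau|_\rho$ for the restrictions of a function and of a tree. The face is \emph{full} for $f$ if the alternating sum of $f$ over it is nonzero. In that case $\deg(f|_\rho)=|S|$.

\begin{lemma}\label{lem:face}
Let $\cT$ compute $f$. Let $\rho$ be a random face that is always full for $f$ and has at least $m$ free variables with probability greater than $\frac12$. If $\E_\rho\E_{\tau\sim\cT}[\depth(\tau|_\rho)]\le Q$, then $m=O(Q^{1.943})$.
\end{lemma}

\begin{proof}
By Markov's inequality, some outcome $\rho$ has at least $m$ free variables and satisfies $\E_\tau[\depth(\tau|_\rho)]\le2Q$. Replace the restricted trees of depth above $24Q$ by single leaves. The error is then at most $\frac13+\frac1{12}$, so a constant number of repetitions gives $\R(f|_\rho)=O(Q)$. Now apply Fact~\ref{fact:kothari} to $f|_\rho$.
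\end{proof}

\section{Information and the Conjunction Norm Bound Tree Size}\label{sec:size}

This section proves Theorem~\ref{thm:size}.

\subsection{Proof Overview}

We build the deterministic tree greedily, using as a potential a seminorm $N$ that relaxes the conjunction norm. Fixing a variable never increases $N$, and for one of the two values it decreases $N$ in proportion to the \emph{mass} of that variable. The main step, Lemma~\ref{lem:heavy}, shows that when $f$ has log-size $J$, some variable carries an $\Omega(1/(J\log^2n))$ fraction of the potential. So every path in the greedy tree takes few of the decreasing edges, and the tree is small.

\subsection{The Junta Seminorm}

For $A\subseteq[n]$, an \emph{$A$-junta} is a function $g\colon\bits^n\to\mathbb C$ that depends only on the variables in $A$. Its weight is
\[
|g|_A=\Big(\sum_{y\in\bits^A}|g(y)|^2\Big)^{1/2}.
\]
The sum is not normalized, so a conjunction on the variables $A$ has weight $1$.

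\begin{definition}
For $h\colon\bits^n\to\mathbb C$, let $N(h)$ be the minimum of $\sum_{A\ne\emptyset}|g_A|_A$ over all decompositions
\[
h=c+\sum_{A\neq\emptyset}g_A
\]
into a constant $c$ and $A$-juntas $g_A$. We fix an optimal decomposition of each $h$, and define the \emph{mass} of variable $i$ as $m_i(h)=\sum_{A\ni i}|g_A|_A$.
\end{definition}

The minimum is attained, and $N$ is a seminorm that vanishes exactly on constants. Let $h^{i\gets b}$ be $h$ with its $i$th argument set to $b$, still viewed as a function of $n$ variables.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item If $h$ is Boolean and non-constant, then $1/\sqrt2\le N(h)\le\cn h$.
\item For every $h$ and $i$, both values of $b$ satisfy $N(h^{i\gets b})\le N(h)$, and at least one satisfies $N(h^{i\gets b})\le N(h)-m_i(h)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (i) holds because conjunctions have weight $1$. For the lower bound, take $y,y'$ with $h(y)\ne h(y')$. Then $1\le\sum_A|g_A(y)-g_A(y')|\le\sqrt2\,N(h)$.

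For (ii), restrict the optimal decomposition term by term. Terms with $i\notin A$ do not change. If $i\in A$ and $g$ is an $A$-junta, then
\begin{equation}\label{eq:split}
|g^{i\gets0}|_{A\setminus\{i\}}^2+|g^{i\gets1}|_{A\setminus\{i\}}^2=|g|_A^2 .
\end{equation}
So each restriction has weight at most $|g|_A$, and the average of the two weights is at most $|g|_A/\sqrt2$. Finally, $1-1/\sqrt2>\frac14$.
\end{proof}

\subsection{Resets at Complex Rates}

For $i\in[n]$, $b\in\bits$ and $z\in\mathbb C$, define the \emph{reset operator}
\[
P_{i,b,z}\,h=z\,h+(1-z)\,h^{i\gets b}.
\]
For $z\in[0,1]$ this sets variable $i$ to $b$ with probability $1-z$. Resets of distinct variables commute. Let $\Omega$ be the interior of the convex hull of the two disks
\[
\{z:|z-\tfrac12|\le\tfrac12\}\qquad\text{and}\qquad\{z:|z|\le\tfrac16\}.
\]

\begin{lemma}[Contraction on Average]\label{lem:contract}
For every $h$, every $i$ and every $z\in\Omega$, a uniformly random bit $b$ satisfies
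\[
\E_b\big[N(P_{i,b,z}\,h)\big]\le N(h).
\]
\end{lemma}

\begin{proof}
The left side is a convex function of $z$, so it suffices to consider $z$ in one of the two disks. By the triangle inequality, it suffices to show that $\E_b[N(P_{i,b,z}\,g)]\le|g|_A$ for each $A$-junta $g$. This is clear if $i\notin A$, so assume $i\in A$.

Suppose $|z-\frac12|\le\frac12$, which is the same as $|z|^2+|1-z|^2\le1$. Write $g=u+(-1)^{y_i}v$, where $u$ and $v$ are $(A\setminus\{i\})$-juntas with weights $|u|$ and $|v|$. Then $|g|_A^2=2(|u|^2+|v|^2)$ and
\[
P_{i,b,z}\,g=u+(1-z)(-1)^bv+z(-1)^{y_i}v .
\]
The cross term between $u$ and $v$ averages to zero over $b$, so
\[
\E_b\big[|P_{i,b,z}\,g|_A^2\big]=2\Big(|u|^2+\big(|1-z|^2+|z|^2\big)|v|^2\Big)\le|g|_A^2 .
\]
The claim follows by Cauchy--Schwarz.

Suppose instead that $|z|\le\frac16$. We charge $g^{i\gets b}$ as an $(A\setminus\{i\})$-junta. By \eqref{eq:split},
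\[
\E_b\big[N(P_{i,b,z}\,g)\big]\le\Big(|z|+\frac{|1-z|}{\sqrt2}\Big)|g|_A\le\Big(\frac16+\frac7{6\sqrt2}\Big)|g|_A\le|g|_A .\qedhere
\]
\end{proof}

Each disk has a role. The small one puts $0$ in the interior of $\Omega$, and the large one makes $\Omega$ round at the boundary point $1$. The next lemma extracts what we need from these two properties.

\begin{lemma}\label{lem:conformal}
There are a constant $c_0$ and a holomorphic map $\varphi$ from the open unit disk into $\Omega$ such that $|\varphi(w)|\le|w|$ for all $w$, and such that for real $w\in(0,1)$ we have $\varphi(w)\in(0,1)$ and $1-\varphi(w)\le c_0(1-w)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the Riemann map onto $\Omega$ with $\varphi(0)=0$ and $\varphi'(0)>0$. Since $\Omega$ lies in the unit disk, the Schwarz lemma gives $|\varphi(w)|\le|w|$. Since $\Omega$ is symmetric under conjugation, $\varphi$ maps $(-1,1)$ increasingly onto $\Omega\cap\mathbb R=(-\frac16,1)$.

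The function $\psi(\zeta)=\varphi^{-1}(\frac{1+\zeta}2)$ maps the unit disk into itself. Put $a=\psi(0)\in(0,1)$ and $c_0=\frac{1+a}{1-a}$. The Schwarz--Pick lemma gives $|\psi(\zeta)|\le\frac{|\zeta|+a}{1+a|\zeta|}$, and hence
\[
1-|\zeta|\le c_0(1-|\psi(\zeta)|).
\]
If $\varphi(w)\ge\frac12$, then $\zeta=2\varphi(w)-1$ yields $2(1-\varphi(w))\le c_0(1-w)$. Otherwise $w<a$, and $c_0(1-w)\ge1$.
\end{proof}

\subsection{Finding a Heavy Variable}

\begin{lemma}[Heavy Variable Lemma]\label{lem:heavy}
There is a constant $c_1>0$ such that the following holds. If a non-constant $h\colon\bits^n\to\bits$ is computed by a randomized tree $\cT$ of log-size $J$, then
\[
\max_im_i(h)\ge\frac{c_1}{J\log^2n}\,N(h).
\]
\end{lemma}

\begin{proof}
Set $L=\ln(2n)$, $K=\lceil6nL\rceil$ and $\kappa=\frac1{6(L+1)}$.

\paragraph{Choosing the rates.}
Draw a uniformly random $x\in\bits^n$ and independent trees $\tau_1,\dots,\tau_K\sim\cT$, and run the trees on $x$ in order. Give variable $i$ the rate $\omega_i=1/j$ if $\tau_j$ is the first tree to query it, and $\omega_i=0$ if no tree does. We use these rates in place of $p_i(x)$ because each of them is determined before $x_i$ is read. By Fact~\ref{fact:weights}(ii),
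\begin{equation}\label{eq:total}
\E\Big[\sum_i\omega_i\Big]\le\sum_{j=1}^K\frac Jj\le J(1+\ln K).
\end{equation}

Let $\mathcal E$ be the event that $\omega_i\ge p_i(x)/(L+1)$ for every $i$ with $p_i(x)\ge\frac1{6n}$. Given $x$, such a variable is missed by the first $\lceil L/p_i(x)\rceil$ trees with probability at most $e^{-L}=\frac1{2n}$. This number of trees is at most $K$ and at most $(L+1)/p_i(x)$. Hence $\Pr[\mathcal E]\ge\frac12$.

Expand $h$ around $x$ as
\[
h(y)=h(x)+\sum_{S\ne\emptyset}c_S\,\delta_S(y),\qquad\delta_S(y)=\prod_{i\in S}\mathbf 1[y_i\ne x_i].
\]
If $c_S\ne0$, then $h(y)\ne h(x)$ for some $y$ that differs from $x$ only inside $S$. So $\sum_{i\in S}p_i(x)\ge\frac13$ by Fact~\ref{fact:weights}(i). The variables with $p_i(x)<\frac1{6n}$ contribute at most $\frac16$ to this sum. Therefore, on the event $\mathcal E$,
\begin{equation}\label{eq:order}
c_S\ne0\quad\Longrightarrow\quad\sum_{i\in S}\omega_i\ge\kappa .
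\end{equation}

\paragraph{The process is a contraction at complex times.}
For complex $t$ with $\operatorname{Re}t>0$, let $z_i(t)=\varphi(e^{-t\omega_i})$ if $\omega_i>0$, and $z_i(t)=1$ otherwise. Define
\[
h_t=\Big(\prod_iP_{i,x_i,z_i(t)}\Big)h=h(x)+\sum_{S\ne\emptyset}c_S\Big(\prod_{i\in S}z_i(t)\Big)\delta_S .
\]
Fix $t$ and the trees, and reveal $x$ as the trees query it. Apply the reset of variable $i$ at the moment it is first queried. At that moment $i$ and $z_i(t)\in\Omega$ are determined by the bits revealed earlier, while $x_i$ is a fresh uniform bit. By Lemma~\ref{lem:contract}, the seminorm of the current function is a supermartingale. So
\begin{equation}\label{eq:mart}
\E[N(h_t)]\le N(h)\qquad\text{whenever }\operatorname{Re}t>0 .
\end{equation}

\paragraph{The process shrinks $h$ quickly.}
Fix an outcome in $\mathcal E$. We have $|z_i(t)|\le e^{-\omega_i\operatorname{Re}t}$ by Lemma~\ref{lem:conformal}. So by \eqref{eq:order}, the vector-valued function
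\[
H(t)=e^{\kappa t}\,(h_t-h(x))
\]
is holomorphic and bounded on $\operatorname{Re}t>0$. The value of the bound does not matter. The Poisson formula for the half-plane $\operatorname{Re}t\ge1/\kappa$ gives
\[
H(3/\kappa)=\int_{\mathbb R}H(1/\kappa+\mathrm iu)\,\pi(u)\,du,
\]
where $\pi$ is the Cauchy probability density with scale $2/\kappa$. Since $N(H(t))=e^{\kappa\operatorname{Re}t}N(h_t)$, the triangle inequality yields
\[
N(h_{3/\kappa})\le e^{-2}\int_{\mathbb R}N(h_{1/\kappa+\mathrm iu})\,\pi(u)\,du .
\]
Put $\sigma=3/\kappa$. Taking expectations and using \eqref{eq:mart}, we get $\E[\mathbf 1_{\mathcal E}\,N(h_\sigma)]\le e^{-2}N(h)$. Since $N(h-h_\sigma)\ge N(h)-N(h_\sigma)$,
\begin{equation}\label{eq:moves}
\E[N(h-h_\sigma)]\ge\Pr[\mathcal E]\,N(h)-e^{-2}N(h)\ge\tfrac13N(h).
\end{equation}

\paragraph{Only heavy variables can cause this.}
At the real time $\sigma$ we have $z_i(\sigma)\in[0,1]$ and $1-z_i(\sigma)\le c_0\sigma\omega_i$, by Lemma~\ref{lem:conformal}. Let $Q\subseteq[n]$ contain each $i$ independently with probability $1-z_i(\sigma)$. Then $h_\sigma=\E_Q[h^{Q\gets x}]$, where $h^{Q\gets x}$ is $h$ with the variables in $Q$ set according to $x$.

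Consider the optimal decomposition of $h$. In the difference $h-h^{Q\gets x}$, the terms with $A\cap Q=\emptyset$ cancel. Every other term contributes at most $2|g_A|_A$, by \eqref{eq:split}. Hence $N(h-h^{Q\gets x})\le2\sum_{i\in Q}m_i(h)$, and averaging over $Q$ gives
\[
N(h-h_\sigma)\le2c_0\sigma\cdot\max_im_i(h)\cdot\sum_i\omega_i .
\]
Combining this with \eqref{eq:total} and \eqref{eq:moves},
\[
\max_im_i(h)\ge\frac{N(h)}{6c_0\,\sigma\,J\,(1+\ln K)} .
\]
Both $\sigma$ and $1+\ln K$ are $O(\log n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

Let $J=\log\RSize(f)$ and $\theta=c_1/(J\log^2n)$. Build a tree for $f$ as follows. If the current restriction $h$ of $f$ is constant, output its value. Otherwise, query a variable $i$ of largest mass for $h$.

Every restriction of $f$ is computed with log-size $J$, so Lemma~\ref{lem:heavy} gives $m_i(h)\ge\theta N(h)$. By Lemma~\ref{lem:basic}(ii), neither answer increases $N$, and one answer multiplies it by at most $1-\theta/4$. Mark the edge of one such answer. As $N$ strictly decreases along that edge, $h$ depends on variable $i$. So no variable is queried twice on a path, and the depth is at most $n$.

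By Lemma~\ref{lem:basic}(i), the potential is at most $\cn f$ at the root and at least $1/\sqrt2$ at each internal node. So every path has at most
\[
r=1+\frac4\theta\ln(2\cn f)=O\big(J\log^2n\cdot\log(2\cn f)\big)
\]
marked edges, where we used $\cn f\ge1$. A leaf is determined by the set of depths at which its path takes a marked edge. The tree therefore has at most $(n+1)^r$ leaves. Finally, $J=O(\IC(f))$ by Lemma~\ref{lem:compress}.\qed

\section{Information Bounds the Conjunction Norm}\label{sec:norm}

This section proves Theorem~\ref{thm:norm} and completes the results on size.

\subsection{Proof Overview}

A function can be rebuilt from any two of the following three: its two restrictions on a variable, and their difference. So if its norm is large, there must be many variables at which all three have large norm. At each of these we choose at random between the value $0$, the value $1$ and leaving the variable free. This produces a full face of large dimension on which every small tree becomes shallow, and Lemma~\ref{lem:face} applies. The method is modeled on the adaptive random restrictions that Chattopadhyay, Dahiya and Lovett~\cite{CDL25} use to compare exact and approximate sparsity.

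\subsection{Proof of Theorem~\ref{thm:norm}}

Let $\cT$ compute $f$ with log-size $J=\log\RSize(f)$. We construct a random face $\rho$ with free set $S$ by processing the variables $i=1,\dots,n$ in order. We maintain a real-valued function $h$ of the unprocessed variables, starting from $h=f$.

At step $i$, let $h_0$ and $h_1$ be the restrictions of $h$ to $y_i=0$ and $y_i=1$, and let $h_*=h_1-h_0$. Then
\[
h=(1-y_i)h_0+y_ih_1=h_0+y_ih_*=h_1-(1-y_i)h_* .
\]
Let $v_1\ge v_2\ge v_3$ be the conjunction norms of $h_0,h_1,h_*$ in sorted order. The identities show that $\cn h\le v_2+v_3$. There are two cases.

\begin{itemize}
\item If $v_3\ge v_2/n$, we call the step \emph{branching}. Choose $a\in\{0,1,*\}$ uniformly at random. Whatever the choice, $\cn{h_a}\ge v_3\ge\cn h/(n+1)$.
\item Otherwise, choose $a\in\{0,1\}$ with $\cn{h_a}\ge v_2$, which is possible because at most one of the three norms is below $v_2$. Then $\cn{h_a}\ge\cn h/(1+\frac1n)$.
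\end{itemize}
If $a=*$, add $i$ to $S$. Otherwise fix $y_i=a$. Then replace $h$ by $h_a$.

\paragraph{The face is full and large.}
After step $n$, the function $h$ is a constant, equal up to sign to the alternating sum of $f$ over $\rho$. If the run had $B$ branching steps, then $|S|\le B$ and
\[
2^B\ge2^{|S|}\ge|h|\ge\frac{\cn f}{e\,(n+1)^B}>0 .
\]
So $\rho$ is always full. Let $V$ be the smallest value of $B$ over all runs. Then
\begin{equation}\label{eq:V}
\log\cn f\le V\log(2n+2)+2 .
\end{equation}
The choices at the first $V$ branching steps are independent and uniform. If $V\ge24$, the Chernoff bound gives $|S|\ge V/6$ with probability at least $1-e^{-1}>\frac12$.

\paragraph{Small trees become shallow.}
Fix a tree $\tau$ in the support of $\cT$ and a leaf $\ell$ of $\tau$. Let $Y_\ell=0$ if $\rho$ falsifies a literal of $\ell$. Otherwise let $Y_\ell=2^{q}$, where $q$ is the number of variables of $\ell$ that lie in $S$.

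We can write $Y_\ell$ as a product with one factor for each variable of $\ell$. At a non-branching step, the factor is $0$ or $1$. At a branching step it is $0$, $1$ or $2$, each with conditional probability $\frac13$. Hence $\E[Y_\ell]\le1$. Since $2^{\depth(\tau|_\rho)}\le\sum_\ell Y_\ell$, Jensen's inequality gives
\[
\E_\rho[\depth(\tau|_\rho)]\le\log\sum_\ell\E[Y_\ell]\le J .
\]

By Lemma~\ref{lem:face}, either $V<24$ or $V=O(J^{1.943})$. Since $J\ge1$, the latter bound holds in both cases. The theorem follows from \eqref{eq:V} and Lemma~\ref{lem:compress}.\qed

\subsection{Derandomizing Size and AND-OR Trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute Theorem~\ref{thm:norm} into Theorem~\ref{thm:size}. The second form of the bound follows from $\IC(f)\le\log\RSize(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:andor}]
An AND or OR query can be simulated by an ordinary tree with at most $n+1$ leaves, so $\log\RSize(f)\le\R^{\wedge\vee}(f)\log(n+1)$. Conversely, $\D^{\wedge\vee}(f)=O(\log\DSize(f))$ by~\cite{CDMRS23}. Now apply Theorem~\ref{thm:main}.
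\end{proof}

\section{Information Bounds the Randomized Speedup}\label{sec:depth}

This section proves Theorems~\ref{thm:speedup} and~\ref{thm:sens}.

\subsection{Proof Overview}

We first show that $\D(f)=O(\IC(f)\deg(f))$, by greedily hitting the subsets of the monomials of $f$. We then bound the degree in two ways. An algorithm that is fast and also has few leaves becomes shallow on a random face by a plain union bound, and this gives Theorem~\ref{thm:speedup}. An algorithm that only has few leaves lets us orient the sensitivity graph with small out-degree, and this gives the bound in terms of sensitivity. The orientation is in the spirit of the bounds on quantum query complexity by a number of wrong guesses~\cite{LL16,BT20}.

\subsection{Depth from Information and Degree}

\begin{lemma}\label{lem:degree}
If $f$ is computed with log-size $J$, then $\D(f)\le13\,J\deg(f)$.
\end{lemma}

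\begin{proof}
For a restriction $h$ of $f$, let $\mathcal D(h)$ be the family of all subsets of sets in the Fourier support of $(-1)^h$. Let $d=\deg(f)$. The Fourier coefficients of $(-1)^f$ are integer multiples of $2^{-d}$ and their squares sum to $1$. So at most $4^d$ of them are nonzero, and $|\mathcal D(f)|\le8^d$.

Suppose $h$ is non-constant, and write $\mathcal D=\mathcal D(h)$, so that $|\mathcal D|\ge2$. By Fact~\ref{fact:weights}(ii), choose $x$ for which the weights $p_i=p_i(x)$ of the restricted algorithm sum to at most $J$. Let $M$ be a maximal member of $\mathcal D$. Its Fourier coefficient survives any fixing of the variables outside $M$. So $h$ differs from $h(x)$ at some input that agrees with $x$ outside $M$, and $\sum_{i\in M}p_i\ge\frac13$. Every $S\in\mathcal D$ lies in such an $M$, and therefore
\[
\sum_{i\in S}p_i+\sum_{i\notin S:\ S\cup\{i\}\in\mathcal D}p_i\ge\frac13 .
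\]
Let $a_i$ be the number of members of $\mathcal D$ that contain $i$. Since $\mathcal D$ is closed under subsets, summing over $S\in\mathcal D$ gives $2\sum_ip_ia_i\ge|\mathcal D|/3$. So some $i$ has $a_i\ge|\mathcal D|/(6J)$.

Query this variable. For either answer, the new family consists of members of $\mathcal D$ that avoid $i$, so its size is at most $(1-\frac1{6J})|\mathcal D|$. The function becomes constant after at most $6J\ln(8^d/2)+1\le13Jd$ queries.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:speedup}}

By Lemma~\ref{lem:compress}, some randomized tree $\cT$ computes $f$ with depth at most $T'=5T$ and log-size $J=\min\{75I,T'\}$. Let $d=\deg(f)$, and let $M$ be the set of variables of a monomial of degree $d$. Fixing all other variables to $0$ gives a full face.

Let $S\subseteq M$ contain each variable independently with probability $p=J/T'$. The alternating sum of $f$ over the face of $M$ is a signed sum of alternating sums over subfaces with free set $S$. So at least one such subface $\rho$ is full, and we choose one.

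Fix a tree $\tau$ in the support of $\cT$. If $q_\ell$ is the number of variables of the leaf $\ell$ that lie in $S$, then $\E[2^{q_\ell}]\le(1+p)^{T'}\le e^J$. No matter how $\rho$ was chosen, $\depth(\tau|_\rho)\le\max_\ell q_\ell$, and so
\[
\E[\depth(\tau|_\rho)]\le\log(2^Je^J)\le3J .
\]
If $pd\ge8$, then $|S|\ge pd/2$ with probability greater than $\frac12$. So Lemma~\ref{lem:face} gives $pd=O(J^{1.943})$, and this bound is trivial when $pd<8$. Thus $d=O(T\cdot J^{0.943})$. By Lemma~\ref{lem:degree}, $\D(f)=O(T\cdot J^{1.943})=O(T\cdot I^{1.943})$.\qed

\subsection{Proof of Theorem~\ref{thm:sens}}

Let $\cT$ compute $f$ with log-size $J=\log\RSize(f)$, so that $J=O(\IC(f))$.

\paragraph{Sensitivity.}
At each node of each tree, call the child with fewer leaves below it \emph{light}, breaking ties arbitrarily. A path enters at most $J$ light children.

Let $\{x,y\}$ be an edge of the sensitivity graph. With probability at least $\frac13$, the paths of $x$ and $y$ split at a query to the variable on which they differ, and then exactly one of them enters the light child. Orient the edge away from an endpoint that does so with probability at least $\frac16$. Every out-degree is then at most $6J$, and every in-degree is at most $\s(f)$.

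The adjacency matrix of the oriented graph has spectral norm at most $\sqrt{6J\,\s(f)}$, so $\lambda(f)\le2\sqrt{6J\,\s(f)}$. By Fact~\ref{fact:huang}, $\deg(f)\le24\,J\,\s(f)$. Lemma~\ref{lem:degree} now gives $\D(f)=O(\s(f)J^2)$.

\paragraph{Certificates.}
Let $k=\C(f)$, and for $b\in\bits$ let $\mathcal C_b$ be the set of minimal $b$-certificates of size at most $k$. These cover $f^{-1}(b)$. If a partial assignment is not yet a $b$-certificate, then it is consistent with some $(1-b)$-certificate of size at most $k$, and every $b$-certificate extending it must contradict that one on a new variable. Branching on this variable for at most $k$ steps shows that $|\mathcal C_b|\le k^k$.

During the deterministic algorithm, let $\Psi_b$ be the sum of $2^{u(\ell)}$ over the $\ell\in\mathcal C_b$ that are consistent with the answers so far, where $u(\ell)$ is the number of unqueried variables of $\ell$. Initially $\Psi_b\le(2k)^k$. Neither potential ever increases, and both are at least $1$ while the restricted function is non-constant.

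In that situation, apply Fact~\ref{fact:weights} to the restricted function. We get an input $x$, of value $1-b$ say, whose weights sum to at most $J$. Overwriting $x$ with any surviving $\ell\in\mathcal C_b$ changes the function value, so the unqueried variables of $\ell$ have weight at least $\frac13$. Hence some unqueried variable occurs in certificates that contribute at least $\Psi_b/(3J)$ to $\Psi_b$. Query it. Either answer halves or removes each of these contributions, so $\Psi_0\Psi_1$ is multiplied by at most $1-\frac1{6J}$. The algorithm stops after $O(Jk\log(2k))$ queries.\qed

\subsection{Limits on Further Improvement}\label{sec:limits}

We close by recording how far the bounds could be improved. We use the standard facts that $\D$ is multiplicative under composition~\cite{Tal13}, and that composing with the parity of two bits gives $\log\DSize(g\circ\oplus_2)\ge\D(g)$~\cite{Urq11}.

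\paragraph{Size.}
Suppose Theorem~\ref{thm:main} held with some exponent $a$ and any polylogarithmic factor. Since $\log\RSize(g\circ\oplus_2)\le2\R(g)$, we would get $\D(g)\le\R(g)^a\,\mathrm{polylog}(n)$ for all total $g$. Apply this to the $j$-fold composition of $g$ with itself, whose randomized complexity is at most $(O(\R(g)\log(2\R(g))))^j$. Taking $j$th roots and letting $j\to\infty$ gives
\[
\D(g)=O\big((\R(g)\log(2\R(g)))^a\big).
\]
So an exponent below $2.943$ for size would carry over to depth, and the known quadratic separation forces $a\ge2$.

\paragraph{Speedup.}
Let $g$ be the pointer function of~\cite{ABB+17}, which has zero-error complexity $\widetilde O(m)$ and $\D(g)=\widetilde\Omega(m^2)$. For any $k$, let $f=g\circ\mathsf{AND}_k$, so that $\D(f)=\widetilde\Omega(m^2k)$. Simulating each query by reading a block up to its first $0$ gives a bounded-error algorithm of depth $\widetilde O(mk)$ and log-size $\widetilde O(m)$, where the tildes hide factors polylogarithmic in $mk$. Also $\C(f)=\widetilde O(mk)$. So the second bound of Theorem~\ref{thm:sens} is tight up to logarithmic factors for every ratio of depth to information, and the exponent of $I$ in Theorem~\ref{thm:speedup} cannot be below $1$. Whether it equals $1$ is open. A positive answer would imply a near-quadratic relation between $\D$ and $\R$.

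\begin{thebibliography}{CDMRS23}

\bibitem[ABKRT21]{ABKRT21} S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao, and A.~Tal. Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem. In \emph{STOC}, 2021.

\bibitem[ABB26]{ABB26} A.~Agarwal, S.~Ben-David, and E.~Blais. The information complexity of decision trees. arXiv:2609.12164, 2026.

\bibitem[ABB+17]{ABB+17} A.~Ambainis, K.~Balodis, A.~Belovs, T.~Lee, M.~Santha, and J.~Smotrovs. Separations in query complexity based on pointer functions. \emph{Journal of the ACM}, 64(5), 2017.

\bibitem[AIK26]{AIK26} A.~Ambainis, J.~Iraids, and M.~Kokainis. Near-optimal separations of certificate complexity from randomized and quantum query complexity. arXiv:2609.11664, 2026.

\bibitem[BT20]{BT20} S.~Beigi and L.~Taghavi. Quantum speedup based on classical decision trees. \emph{Quantum}, 4, 2020.

\bibitem[BK26]{BK26} S.~Ben-David and R.~Kothari. Randomized query complexity can beat certificate complexity. arXiv:2609.15063, 2026.

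\bibitem[CDL25]{CDL25} A.~Chattopadhyay, Y.~Dahiya, and S.~Lovett. Exact versus approximate representations of Boolean functions in the De Morgan basis. Preprint, 2025.

\bibitem[CDMRS23]{CDMRS23} A.~Chattopadhyay, Y.~Dahiya, N.~S. Mande, J.~Radhakrishnan, and S.~Sanyal. Randomized versus deterministic decision tree size. In \emph{STOC}, 2023.

\bibitem[EH89]{EH89} A.~Ehrenfeucht and D.~Haussler. Learning decision trees from random examples. \emph{Information and Computation}, 82(3), 1989.

\bibitem[EI20]{EI20} A.~Eskenazis and P.~Ivanisvili. Polynomial inequalities on the Hamming cube. \emph{Probability Theory and Related Fields}, 178, 2020.

\bibitem[Hua19]{Hua19} H.~Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Annals of Mathematics}, 190(3), 2019.

\bibitem[KLMY21]{KLMY21} A.~Knop, S.~Lovett, S.~McGuire, and W.~Yuan. Log-rank and lifting for AND-functions. In \emph{STOC}, 2021.

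\bibitem[Kot26]{Kot26} R.~Kothari. Deterministic vs.\ randomized query complexity. arXiv:2612.04325, 2026.

\bibitem[KKWY26]{KKWY26} R.~Kothari, M.~Kovacs-Deak, D.~Wang, and R.~Z. Yang. Rational degree is polynomially related to degree. arXiv:2601.08727, 2026.

\bibitem[LL16]{LL16} C.~Y.-Y. Lin and H.-H. Lin. Upper bounds on quantum query complexity inspired by the Elitzur--Vaidman bomb tester. \emph{Theory of Computing}, 12, 2016.

\bibitem[MN14]{MN14} M.~Mendel and A.~Naor. Nonlinear spectral calculus and super-expanders. \emph{Publications math\'ematiques de l'IH\'ES}, 119, 2014.

\bibitem[Mid04]{Mid04} G.~Midrij\=anis. Exact quantum query complexity for total Boolean functions. arXiv:quant-ph/0403168, 2004.

\bibitem[Nis91]{Nis91} N.~Nisan. CREW PRAMs and decision trees. \emph{SIAM Journal on Computing}, 20(6), 1991. Conference version in \emph{STOC}, 1989.

\bibitem[Tal13]{Tal13} A.~Tal. Properties and applications of Boolean function composition. In \emph{ITCS}, 2013.

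\bibitem[Urq11]{Urq11} A.~Urquhart. The depth of resolution proofs. \emph{Studia Logica}, 99, 2011.

\end{thebibliography}

\end{document}
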